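# Bose–Einstein thermal transport of glasses from classical machine-learning dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Machine-learning potentials (MLPs) are commonly used in two ways to compute the thermal conductivity of a glass. Lattice dynamics has the correct quantum statistics, but it needs normal modes and third-order force constants. Molecular dynamics needs only forces, but it is classical. We construct a classical Hamiltonian with the advantages of both. One copy of the glass is coupled, through ordinary MLP force calls, to R pairs of harmonic replicas. Its three-phonon linewidths equal the Bose–Einstein ones up to a relative error that decreases factorially with R and does not depend on the sample size. For vitreous silicon at room temperature, the bound is 0.1% with two pairs. We prove that its Green–Kubo function converges, as R grows, to the quantum dressed-bubble one. A time step has a cost linear in the number of atoms. For crystals, a single filtered copy gives the conductivity of the quantum Peierls–Boltzmann equation, including vertex corrections. All results are analytical.

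---

Heat conduction in glasses sets design limits for electronic devices, vitrified waste and solid-state batteries. Predicting it from the atomic structure requires accurate forces, because the local environments are so varied. It also requires large samples, because long-wavelength sound can carry much of the heat [1], and quantum statistics, because many vibrations are frozen out at room temperature.

MLPs provide the forces. Pegolo and Grasselli [2] examined whether the other two requirements can then be met together. They found that MLP third-order force constants gave spurious low-frequency linewidths, which prevented size convergence of the quasi-harmonic Green–Kubo (QHGK) conductivity [3,4]. They therefore recommended Green–Kubo molecular dynamics (MD), at the price of giving up Bose–Einstein (BE) statistics.

Other work has eased this trade-off without removing it. Lattice dynamics with MLPs has advanced [5,6], but it still uses normal modes and cubic vertices. The time-dependent self-consistent harmonic approximation obtains the quantum self-energy from sampled forces, in a two-phonon space of quadratic size [7]. The linear-scaling propagation methods of Refs. [8,9] are harmonic. Classical trajectories can be reweighted with the quantum heat capacity [10,11], or their spectra inserted into a quantum transport formula [12]. The scattering in such trajectories remains classical, and this is a known source of error [13,14]. Quantum thermostats can give poor conductivities [15]. Path-integral Monte Carlo is nonperturbative, but it requires analytic continuation with a model spectrum [16].

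In this article we change the classical Hamiltonian so that the scattering rates themselves take their BE values. To our knowledge, this is the first MD scheme that reproduces the quantum three-phonon theory of a glass with a controlled error and without normal modes or third-order force constants. We first recall that theory. We then construct the model, prove its convergence, and bound the effect of MLP errors at low frequency. Finally we treat vertex corrections in crystals.

## I. Materials and Methods

### A. Thermal transport in glasses

Let $x$ collect the mass-weighted displacements of $N$ atoms from a local minimum of a translation-invariant potential $\mathcal V$, in a periodic cell of volume $\Omega$. Rigid translations are removed, and $D=\nabla^2\mathcal V(0)$ is assumed positive definite. Its eigenvectors are $e_\mu$, with frequencies $\omega_\mu\le\omega_{\max}$. We write $\hat\omega=D^{1/2}$, $\Phi=\nabla^3\mathcal V(0)$, $\beta=1/k_BT$, and

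$$
b=\frac{\beta\hbar}{2},\qquad s(\omega)=\frac{b\omega}{\sinh b\omega},\qquad s_\mu=s(\omega_\mu). \tag{1}
$$

The heat capacity of a mode is $k_Bs_\mu^2$.

An equilibrium quantum correlation function $G(t)$ has a symmetrized form [17] and a Kubo form,

$$
G_s(t)=G(t-ib),\qquad G_K(t)=\frac12\int_{-1}^1G_s(t+ib\sigma)\,d\sigma . \tag{2}
$$

A spectral line at frequency $\omega$ has $s(\omega)$ times as much weight in $G_s$ as in $G_K$. The two spectra agree at zero frequency, so the Green–Kubo formula can be written as

$$
\kappa=\frac{1}{3\Omega k_BT^2}\int_0^\infty\langle\mathbf J(t-ib)\cdot\mathbf J(0)\rangle\,dt . \tag{3}
$$

In a finite sample the integral is understood with a time window. As in QHGK, we use the harmonic flux $J^a=\frac12x\cdot L^a\dot x$. Here $L^a_{ij}=d^a_{ij}D_{ij}$ is antisymmetric, and $\mathbf d_{ij}$ is the equilibrium separation of the atoms that carry coordinates $i$ and $j$.

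Let $c(t)$ be the Kubo correlation matrix of $x$, and $c_s(t)$ the symmetrized one. The *dressed-bubble* approximation [18,19] evaluates the integrand of Eq. (3) by Wick's rule, which gives

$$
\mathcal C(t)=\frac14\sum_a\operatorname{Tr}\!\left[L^a\dot c_s\,L^{aT}\dot c_s-L^a\ddot c_s\,L^{aT}c_s\right]. \tag{4}
$$

When each mode has a narrow Lorentzian line of half-width $\gamma_\mu$, this leads to the QHGK formula

$$
\kappa_{\rm QHGK}=\frac1{3\Omega}\sum_{\mu\nu}C_{\mu\nu}|\mathbf v_{\mu\nu}|^2\frac{\gamma_\mu+\gamma_\nu}{(\omega_\mu-\omega_\nu)^2+(\gamma_\mu+\gamma_\nu)^2}, \tag{5}
$$

with $v^a_{\mu\nu}=L^a_{\mu\nu}/(2\sqrt{\omega_\mu\omega_\nu})$ and $C_{\mu\nu}=k_Bs_\mu s_\nu/s(\omega_\mu-\omega_\nu)$.

Every term in Eq. (5) is nonnegative, and its logarithmic derivative with respect to $\gamma_\mu+\gamma_\nu$ lies in $[-1,1]$. For two sets of linewidths and $0<\rho\le1$, it follows that

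$$
\rho\le\frac{\gamma'_\mu}{\gamma_\mu}\le\frac1\rho\ \text{ for all }\mu
\quad\Longrightarrow\quad
\rho\le\frac{\kappa'_{\rm QHGK}}{\kappa_{\rm QHGK}}\le\frac1\rho . \tag{6}
$$

### B. Quantum and classical linewidths

In the harmonic quantum solid, $\langle x(t)x^T(0)\rangle=g(t+ib)$, where

$$
g(t)=\beta^{-1}s(\hat\omega)D^{-1}\cos\hat\omega t .
$$

By Wick's theorem, the connected symmetrized correlation of the cubic force $-\frac12\Phi(x,x)$ is

$$
M_{\mu\mu'}(t)=\frac12\sum_{\nu\lambda}\Phi_{\mu\nu\lambda}\Phi_{\mu'\nu\lambda}\,g_\nu(t)g_\lambda(t). \tag{7}
$$

Its Kubo form is

$$
K_{\mu\mu'}(t)=\sum_{\nu\lambda,\pm}\frac{\Phi_{\mu\nu\lambda}\Phi_{\mu'\nu\lambda}}{4\beta^2\omega_\nu^2\omega_\lambda^2}\;
\frac{s_\nu s_\lambda}{s(\omega_\nu\pm\omega_\lambda)}\;\cos[(\omega_\nu\pm\omega_\lambda)t]. \tag{8}
$$

This kernel determines the whole three-phonon self-energy [20,21]. The propagator is $[D-z^2-\chi(z)]^{-1}$, with $\chi(z)=-\beta\int_0^\infty e^{izt}\dot K(t)\,dt$. Setting $D_0=D-\beta K(0)$, the equivalent equation in the time domain is

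$$
\ddot c+D_0c+\beta\int_0^tK(t-t')\dot c(t')\,dt'=0,\qquad c(0)=(\beta D_0)^{-1},\quad\dot c(0)=0. \tag{9}
$$

The approximation describes a stable solid when $D_0>0$. Static loop and tadpole shifts are omitted, as in Eq. (5). The linewidths are

$$
\gamma_\mu=\frac\beta4\int_{-\infty}^\infty K_{\mu\mu}(t)\cos(\omega_\mu t)\,e^{-\eta|t|}\,dt, \tag{10}
$$

where $\eta>0$ is the smearing needed in a finite sample. For $\eta\to0$ this is Fermi's golden rule with BE occupations $n_\nu$, because

$$
(n_\nu+\tfrac12)\pm(n_\lambda+\tfrac12)=\frac{\omega_\lambda\pm\omega_\nu}{\beta\hbar\,\omega_\nu\omega_\lambda}\,\frac{s_\nu s_\lambda}{s(\omega_\nu\pm\omega_\lambda)} .
$$

Ordinary MD replaces the ratio of $s$ factors in Eq. (8) by one. The error depends on the scattering partners, so reweighting the heat capacity of mode $\mu$ cannot remove it. It persists for a sound wave with $\hbar\omega_\mu\ll k_BT$, for which the ratio tends to $s_\nu^2$. For partners at 37.5 THz and a temperature of 300 K, $s_\nu^2\approx0.09$, so the classical rate of that channel is about eleven times too large.

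## II. Results

### A. A classical model with the quantum self-energy

The model uses the odd part of the potential,

$$
W(x)=\tfrac12[\mathcal V(x)-\mathcal V(-x)]=\tfrac16\Phi(x,x,x)+O(x^5),\qquad f=-\nabla W .
$$

In Secs. II A and II B we keep only its cubic term, as the quantum theory above does.

Let $\sigma_1,\dots,\sigma_R$ be the positive nodes of the $2R$-point Gauss–Legendre rule on $[-1,1]$. Their weights $w_r$ satisfy $\sum_rw_r=1$. For each node we take two classical harmonic replicas of the glass, $(u_r,p_r)$ and $(u'_r,p'_r)$, and define

$$
\begin{aligned}
A_r&=s(\hat\omega)^{1/2}\left[\cosh\!\big(\tfrac{b\sigma_r\hat\omega}2\big)\,u_r-\hat\omega^{-1}\sinh\!\big(\tfrac{b\sigma_r\hat\omega}2\big)\,p'_r\right],\\
B_r&=s(\hat\omega)^{1/2}\left[\cosh\!\big(\tfrac{b\sigma_r\hat\omega}2\big)\,u'_r+\hat\omega^{-1}\sinh\!\big(\tfrac{b\sigma_r\hat\omega}2\big)\,p_r\right].
\end{aligned}\tag{11}
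$$

One further copy, the *probe* $(y,p_y)$, is coupled to all the replicas. With $H_0(u,p)=\frac12p^2+\frac12u\cdot Du$, the Hamiltonian is

$$
\begin{gathered}
H_R=H_0(y,p_y)+\sum_r\left[H_0(u_r,p_r)+H_0(u'_r,p'_r)\right]-y\cdot F,\\
F=\sum_r\sqrt{w_r}\,\varphi_r,\qquad\varphi_r=\frac{f(A_r)-f(B_r)}{\sqrt2}.
\end{gathered}\tag{12}
$$

The whole system is in classical equilibrium at the physical temperature $T$. There is therefore no zero-point energy that could leak between modes.

Let $K_R(t)=\langle F(t)F^T(0)\rangle$ be evaluated with uncoupled replicas. To lowest order in $\Phi$, the random force on the probe is $F$ and it evolves freely. The Mori equation [22] of the probe is then Eq. (9) with $K_R$ in place of $K$; the static term is derived explicitly in Sec. II B. Accordingly, the golden-rule linewidths $\gamma^R_\mu$ of the probe are given by Eq. (10) with $K_R$.

**Result 1.** *Let $X=\beta\hbar\omega_{\max}$. For any structure, size and positive temperature, $K_R$ is given by Eq. (8) with each term multiplied by a number in $[1-\varepsilon_R,1]$, where*

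$$
\varepsilon_R=\frac\pi2\,(1+X)\,\frac{(X/2)^{4R}}{(4R)!}. \tag{13}
$$

*If $\varepsilon_R<1$, then for every mode and every $\eta>0$,*

$$
(1-\varepsilon_R)\gamma_\mu\le\gamma^R_\mu\le\gamma_\mu,\qquad
1-\varepsilon_R\le\frac{\kappa_{\rm QHGK}[\gamma^R]}{\kappa_{\rm QHGK}[\gamma]}\le\frac1{1-\varepsilon_R}. \tag{14}
$$

*Proof.* Fix a pair, drop its index, and set $U=u+iu'$. In free motion, $U(t)=\cos(\hat\omega t)U+\hat\omega^{-1}\sin(\hat\omega t)(p+ip')$. This is a Gaussian process, entire in $t$. For real times,

$$
\langle U(t)U^T(t')\rangle=0,\qquad\langle U(t)U^\dagger(t')\rangle=2\beta^{-1}D^{-1}\cos\hat\omega(t-t').
$$

Equation (11) states that

$$
Z(t)\equiv A(t)+iB(t)=s(\hat\omega)^{1/2}\,U(t+ib\sigma/2).
$$

Complex conjugation reverses the imaginary shift, so the two shifts add in the covariance:

$$
\langle Z(t)Z^T(0)\rangle=0,\qquad\langle Z(t)Z^\dagger(0)\rangle=2g(t+ib\sigma). \tag{15}
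$$

Since $\Phi(A,A)-\Phi(B,B)=\operatorname{Re}\Phi(Z,Z)$, we have

$$
\varphi=-\frac{\Phi(Z,Z)+\Phi(Z^*,Z^*)}{4\sqrt2}.
$$

Its mean vanishes. Only contractions of $Z$ with $Z^*$ survive in its correlation function, which is

$$
\langle\varphi(t)\varphi^T(0)\rangle=\tfrac12\left[M(t+ib\sigma)+M(t-ib\sigma)\right].
$$

Different pairs are independent. Hence $K_R$ is exactly the Gauss–Legendre approximation to the integral (2) that defines $K$. The term of Eq. (8) with $z=b|\omega_\nu\pm\omega_\lambda|\le X$ is multiplied by

$$
q_R(z)=\frac z{\sinh z}\sum_rw_r\cosh(\sigma_rz).
$$

Put $n=2R$. The remainder formula for Gauss quadrature [23] gives, for some $\zeta\in(-1,1)$,

$$
1-q_R(z)=\frac{z}{\sinh z}\;\frac{4^n\,z^{2n}\cosh\zeta z}{(2n+1)\binom{2n}n^2(2n)!}\ \ge0 .
$$

Wallis's inequality $\binom{2n}n^2\ge16^n/[\pi(n+\frac12)]$ and the bound $z\coth z\le1+z$ show that $1-q_R\le\varepsilon_R$.

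Each term of Eq. (8) contributes a nonnegative amount to Eq. (10). This proves the bound on the linewidths, and Eq. (6) gives the bound on the conductivity. ∎

The match holds at all frequencies and for all matrix elements. The frequency shifts and the off-diagonal part of the three-phonon self-energy therefore converge as well. At 300 K, Eq. (13) gives the following values.

| Top of the spectrum | $X$ | $R$ | $\varepsilon_R$ |
|---|---|---|---|
| 16 THz (typical of vitreous Si) | 2.56 | 2 | $1.0\times10^{-3}$ |
| 37.5 THz (typical of vitreous SiO₂) | 6.00 | 3 | $1.2\times10^{-2}$ |
| 37.5 THz | 6.00 | 4 | $2.3\times10^{-5}$ |

### B. Green–Kubo function of the probe

The conductivity can be sampled without extracting any linewidth. Let $h(t)$ be the function whose Fourier transform is $s(\omega)^{1/2}$. It is smooth and decays on the time scale $b$. We filter the probe trajectory and form its harmonic flux:

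$$
\tilde y(t)=\int h(t-t')\,y(t')\,dt',\qquad\tilde J^a=\tfrac12\,\tilde y\cdot L^a\dot{\tilde y}. \tag{16}
$$

A cubic Hamiltonian is unbounded below, so an exact statement needs a regularization. Let $\delta=\max_r\sqrt{w_r}$, which tends to zero as $R\to\infty$. In the coupling term of Eq. (12) we replace $y$ by $y_\delta=y/\sqrt{1+\delta|y|^2/\ell^2}$, where $\ell$ is any fixed scale.

**Result 2.** *Assume $D_0>0$, and draw the initial conditions from the classical Gibbs distribution of $H_R$. For every fixed sample, temperature and time,*

$$
\lim_{R\to\infty}\langle\tilde{\mathbf J}(t)\cdot\tilde{\mathbf J}(0)\rangle=\mathcal C(t), \tag{17}
$$

*where $\mathcal C$ is the quantum function defined by Eqs. (4), (8) and (9). The Green–Kubo integrals with any integrable time window also converge.*

No kinetic, Markovian or factorization hypothesis on the classical dynamics is needed. The proof uses the known idea that many weakly coupled subsystems act as a Gaussian bath [24,25]. Constants in the proof may depend on the sample and on the time interval.

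*Proof.* **(i) Statics.** Let $\xi_r=(\hat\omega u_r,p_r,\hat\omega u'_r,p'_r)$, so that the uncoupled energy of pair $r$ is $\frac12|\xi_r|^2$. Write $y\cdot\varphi_r=\frac12\xi_r\cdot Q_r(y)\xi_r$. The symmetric matrix $Q_r(y)$ is linear in $y$, with coefficients bounded uniformly in $r$ and $R$. It is traceless because $\langle\varphi_r\rangle=0$.

We have $\|\sqrt{w_r}\,Q_r(y_\delta)\|=O(\delta^{1/2})$. For small $\delta$ the replicas can therefore be integrated out, leaving the weight

$$
\begin{aligned}
&e^{-\beta y\cdot Dy/2}\prod_r\det\!\left[1-\sqrt{w_r}\,Q_r(y_\delta)\right]^{-1/2}\\
&\qquad=\exp\!\left[-\tfrac\beta2\,y\cdot Dy+\tfrac{\beta^2}2\,y_\delta\cdot K_R(0)y_\delta+O(\delta^{1/2}|y|^2)\right].
\end{aligned}\tag{18}
$$

Here we expanded the logarithm and used $\sum_rw_r^{3/2}\le\delta$.

By Result 1, $0\le K_R(0)\le K(0)$ and $K_R\to K$. Since $D_0>0$, the weight (18) is dominated by a fixed Gaussian for small $\delta$, and it converges pointwise to $e^{-\beta y\cdot D_0y/2}$. Its integral thus converges, and every moment of $y$ is bounded uniformly for large $R$. By stationarity, the same bounds hold for $y(t)$ at all times.

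**(ii) Dynamics.** For now, draw the initial conditions from the uncoupled Gibbs distribution $\mathbb P_0$. Let $\varphi^0_r(t)$ and $F^0(t)$ denote the freely evolved forces.

The process $F^0$ is a trigonometric polynomial with a fixed finite set of frequencies. Its coefficients are weighted sums of independent centered variables with uniformly bounded moments. Because $\sum_rw_r^{3/2}\to0$, Lyapunov's central limit theorem applies. Thus $F^0$ converges in law to a Gaussian process $F^\infty$ with covariance $K$, independent of $y(0)$ and $\dot y(0)$.

For a given path of the probe, the equation of motion of $\xi_r$ is linear. Fix $t_0$ and $Y$. As long as $0\le t\le t_0$ and $|y|\le Y$, its Dyson series gives

$$
\varphi_r(t)=\varphi^0_r(t)+\sqrt{w_r}\int_0^t\chi_r(t,t')\,y_\delta(t')\,dt'+O\!\left(w_r|\xi_r(0)|^2\right),
$$

where $(\chi_r)_{ij}=\{\varphi^0_{rj}(t'),\varphi^0_{ri}(t)\}$ is a Poisson bracket.

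The equilibrium identity $\langle\{G_1,G_2\}\rangle=\beta\langle\dot G_1G_2\rangle$ shows that $\sum_rw_r\chi_r$ has mean $-\beta\dot K_R(t-t')$. Its finitely many Fourier coefficients have variance $O(\sum_rw_r^2)=O(\delta^2)$. The remainders contribute $O(\delta\sum_rw_r|\xi_r(0)|^2)$ to $F$, and the mean of this quantity is $O(\delta)$. On $|y|\le Y$, the map $y\mapsto y_\delta$ and its Jacobian differ from the identity by $O(\delta)$.

Up to an error that vanishes in probability, uniformly in time, the probe therefore obeys

$$
\ddot y=-Dy+F^0(t)-\beta\int_0^t\dot K(t-t')\,y(t')\,dt'. \tag{19}
$$

Choose $Y$ so that the solution of this linear equation stays within $|y|\le Y/2$ on $[0,t_0]$, with probability as close to one as desired. By Gronwall's inequality, the true path differs from that solution by a vanishing amount until it reaches $|y|=Y$. On this event it therefore never reaches $|y|=Y$, with probability tending to one. The path converges in law, jointly with $F^0$, to the solution of Eq. (19) driven by $F^\infty$.

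**(iii) Equilibrium.** The Gibbs distribution of $H_R$ has a density proportional to $e^{\beta y_\delta(0)\cdot F^0(0)}$ with respect to $\mathbb P_0$. This nonnegative variable converges in law to $e^{\beta y(0)\cdot F^\infty(0)}$, and by (i) its mean converges to the mean of the limit. It is therefore uniformly integrable, and we may reweight after taking the limit.

After reweighting, $y(0)$ is Gaussian with covariance $(\beta D_0)^{-1}$, and

$$
F^\infty(t)=\beta K(t)y(0)+F'(t).
$$

Here $F'$ is a centered Gaussian process, and $F'$, $y(0)$ and $\dot y(0)$ are independent. Integrating Eq. (19) by parts gives

$$
\ddot y=-D_0y-\beta\int_0^tK(t-t')\,\dot y(t')\,dt'+F'(t).
$$

The limit process is thus Gaussian. It is stationary, being a limit of stationary processes. Multiplying by $y^T(0)$ and averaging shows that its covariance solves Eq. (9), so this covariance equals $c$.

**(iv) The flux.** Both $h$ and $\dot h$ are integrable. By the moment bounds in (i), truncating the convolution (16) to a long finite window changes $\tilde y$ and $\dot{\tilde y}$ by an arbitrarily small amount in $L^4$, uniformly in $R$. By stationarity the window can be placed inside $[0,t_0]$. The same moment bounds turn convergence in law into convergence of fourth moments.

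The filter multiplies the spectrum of $c$ by $s(\omega)$, so the limit of $\tilde y$ has covariance $c_s$. The mean flux vanishes because $\dot c_s(0)=0$. Wick's theorem then gives Eq. (4). Finally, the flux correlation is bounded uniformly in $t$ and $R$, so the windowed integrals converge by dominated convergence. ∎

### C. Low-frequency linewidths and errors of the potential

We now keep the full odd part $W$ of the MLP, and define $K_R$ and $\gamma_\mu^R[W]$ as before. These definitions do not involve third derivatives. For any twice continuously differentiable $W$, set

$$
\theta[W]=\sup_x\big\|D^{-1/2}\,\nabla^2W(x)\,D^{-1/2}\big\| .
$$

Two conditions suffice to make $\theta$ bounded independently of $N$. The first is that $W$ is a sum of translation-invariant site energies with bounded Hessians, on fixed neighbor lists of bounded size. Then $|e\cdot\nabla^2W\,e|$ is at most a constant times the sum of the squared relative displacements of neighbors in $e$. The second is that $e\cdot De$ is at least a positive constant times the same sum. This second condition excludes arbitrarily soft localized modes.

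**Result 3.** *Let $\alpha=(1+b\omega_{\max})/\eta$. For any $R$, and any two potentials $W$ and $W'$ used with the same $D$,*

$$
\gamma^R_\mu[W]\le\alpha\,\theta[W]^2\,\omega_\mu^2,\qquad
\left|\sqrt{\gamma^R_\mu[W']}-\sqrt{\gamma^R_\mu[W]}\right|\le\sqrt\alpha\;\theta[W'-W]\;\omega_\mu . \tag{20}
$$

*Proof.* By Eq. (15), $A_r$ and $B_r$ are centered Gaussian vectors with the same covariance,

$$
\Sigma_r=\frac{s(\hat\omega)\cosh(b\sigma_r\hat\omega)}{\beta D}\le\frac{\hbar\coth b\hat\omega}{2\hat\omega}\le\frac{1+b\omega_{\max}}{\beta D}. \tag{21}
$$

The Gaussian Poincaré inequality [26] states that $\operatorname{Var}G(A_r)\le\langle\nabla G\cdot\Sigma_r\nabla G\rangle$. We apply it to $G=e_\mu\cdot f$, for which $|D^{-1/2}\nabla G|\le\theta\omega_\mu$. This gives

$$
\langle(e_\mu\cdot\varphi_r)^2\rangle\le2\operatorname{Var}G(A_r)\le2\beta^{-1}(1+b\omega_{\max})\,\theta^2\omega_\mu^2 .
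$$

An autocorrelation function is bounded by its initial value, so Eq. (10) gives $\gamma^R_\mu\le\beta(K_R)_{\mu\mu}(0)/(2\eta)$. This proves the first inequality.

The linewidth is a nonnegative quadratic form in $W$, so its square root is a seminorm. The second inequality follows by applying the first to $W'-W$. ∎

Under these conditions, and at fixed smearing, errors in the anharmonic part of the MLP cannot produce a linewidth that stays finite as $\omega_\mu\to0$. A failure of the linewidths to vanish in this limit was the obstacle reported in Ref. [2].

The bound also carries over to the conductivity. Suppose that the reference linewidths satisfy $\gamma_\mu^R[W]\ge a\omega_\mu^2$, and that $\vartheta=\theta[W'-W]\sqrt{\alpha/a}<1$. Then Eq. (6) holds with $\rho=(1-\vartheta)^2$, whatever the size of the sample.

### D. Cost of a simulation

The coupling can be evaluated with forces alone. In Eq. (12), replace $-y\cdot\varphi_r$ by

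$$
\frac{W(A_r+y)-W(A_r-y)-W(B_r+y)+W(B_r-y)}{2\sqrt2}. \tag{22}
$$

For cubic $W$ this is an identity, because the terms $\Phi(y,y,y)$ cancel. Corrections start at fifth order in the displacements.

The gradient of Eq. (22) needs eight MLP force calls, at $\pm A_r\pm y$ and $\pm B_r\pm y$. By Eq. (21), the uncoupled $A_r$ and $B_r$ fluctuate no more than the harmonic quantum solid does. The forces are thus evaluated at displacements of thermal size, and no difference is divided by a small step.

The matrices in Eq. (11) do not require diagonalization. They are even functions of $\hat\omega$, analytic for $|\operatorname{Im}\omega|<\pi/b$. We apply Bernstein's theorem [27] on the ellipse with foci $\pm\omega_{\max}$ and semi-minor axis $\pi/(2b)$. It shows that their Chebyshev approximations of degree $m$ in $D$ have an error

$$
O\!\left(\left[\pi/X+\sqrt{1+\pi^2/X^2}\right]^{-2m}\right),
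$$

with a constant independent of $N$. For $X=6$, each further multiplication by $D$ reduces this bound by a factor of 2.7.

The terms of Eq. (22) that contain $A_r$ depend only on $(y,u_r,p'_r)$. These variables have vanishing mutual Poisson brackets, so the flow generated by those terms is an explicit kick. The same holds for the terms that contain $B_r$. An explicit symplectic splitting is therefore available.

For a short-range MLP, $D$ is sparse. A time step then takes $O(R)$ force calls and $O(Rm)$ sparse matrix products, which is linear in $N$.

### E. Vertex corrections in crystals

In crystals the dressed bubble reduces to the relaxation-time approximation, and vertex corrections can be large. A simpler model captures them. Take a single copy of the solid, and evaluate the anharmonic part of $\mathcal V$ on filtered displacements:

$$
H_*=\tfrac12p^2+\mathcal V\!\left(s(\hat\omega)^{1/2}u\right)+\tfrac12u\cdot D\,[1-s(\hat\omega)]\,u . \tag{23}
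$$

This Hamiltonian is bounded below whenever $\mathcal V$ is, and it needs one force call per step. Its harmonic part is $H_0$, and each leg of each anharmonic vertex is multiplied by $s_\mu^{1/2}$. Let $\mathbf J_*$ be the harmonic flux evaluated on $s(\hat\omega)u$ and $s(\hat\omega)p$.

**Result 4.** *In golden-rule kinetic theory, the classical Green–Kubo conductivity of $H_*$ with flux $\mathbf J_*$ equals the conductivity obtained from the full linearized quantum Peierls–Boltzmann equation of $\mathcal V$.*

*Proof.* Consider a process $P$ with incoming phonons $I$ and outgoing phonons $O$. Let $z_{P\mu}$ be the number of incoming minus outgoing phonons in mode $\mu$. Let $a_P$ contain the squared vertex and the energy-conserving delta function.

Both kinetic equations have the form $\dot n_\mu=-\sum_Pz_{P\mu}\Gamma_P$, and the classical one is the large-occupation limit of the quantum one [28]. For $\mathcal V$ and for $H_*$ the rates are, respectively,

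$$
\begin{aligned}
\Gamma^{\rm q}_P&=a_P\prod_Pn_\mu\Big[\prod_O(1+n_\mu^{-1})-\prod_I(1+n_\mu^{-1})\Big],\\
\Gamma^*_P&=a_P\prod_Ps_\mu n_\mu\Big[\sum_On_\mu^{-1}-\sum_In_\mu^{-1}\Big].
\end{aligned}
$$

Set $1+n_\mu^{-1}=e^{\beta\hbar\omega_\mu-\psi_\mu}$ in the first line, and $n_\mu^{-1}=\beta\hbar\omega_\mu-\psi_\mu$ in the second. Energy conservation gives $\prod_Ie^{\beta\hbar\omega_\mu}=\prod_Oe^{\beta\hbar\omega_\mu}=\prod_Pe^{b\omega_\mu}$. To first order in $\psi$,

$$
\Gamma^{\rm q}_P=\Gamma^*_P=a_P\Big(\prod_P\frac1{2\sinh b\omega_\mu}\Big)\,z_P\cdot\psi .
$$

This product form of the quantum rate is well known [29]. The filter in Eq. (23) is chosen to give the classical rate the same form.

Both linearized equations therefore read $\mathcal N\dot\psi=-\Lambda\psi$, with the same symmetric matrix $\Lambda\ge0$. The diagonal matrix $\mathcal N$ is the equilibrium covariance of the occupations. Its entries are $s_\mu^2/(\beta\hbar\omega_\mu)^2$ in the quantum case and $1/(\beta\hbar\omega_\mu)^2$ in the classical case.

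The Green–Kubo integral of a flux $j\cdot\delta n$ is $(\mathcal Nj)\cdot\Lambda^{-1}(\mathcal Nj)$, and it is infinite if $\mathcal Nj$ overlaps the kernel of $\Lambda$. The quantum flux has $j_\mu=\hbar\omega_\mu v_\mu$, where $v_\mu$ is the group velocity. The flux $\mathbf J_*$ has $j_\mu=s_\mu^2\hbar\omega_\mu v_\mu$. The vectors $\mathcal Nj$ coincide, and so do the conductivities. ∎

The argument covers three-phonon processes and any process generated by a single higher vertex. It does not cover amplitudes with virtual intermediate phonons.

The linewidths of $H_*$ are $s_\mu^2$ times the quantum ones. The rescaled flux compensates for this in the Boltzmann equation. It cannot do so in Eq. (5), where the linewidths compete with frequency differences, and this is why glasses need the replicas.

## III. Conclusions

At the level of three-phonon theory, using MLP-driven MD does not require giving up BE statistics. The Hamiltonian (12) has the quantum linewidths of an arbitrary glass, with the size-independent error (13), and its flux correlation converges to the quantum dressed bubble. It needs only forces and the sparse harmonic matrix. For crystals, the Hamiltonian (23) gives the full Peierls–Boltzmann conductivity.

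The target of these results is the standard perturbative quantum theory. Tunneling states and diffusing ions are outside it, and the glass model omits four-phonon scattering. Result 2 takes $R\to\infty$ at fixed size and time. At the small values of $R$ that suffice for Result 1, identifying the sampled Green–Kubo integral with Eq. (5) rests on the same weak-anharmonicity and factorization assumptions as QHGK itself. We have run no simulations, so the statistical cost and the stability of long trajectories at small $R$ remain to be assessed for specific MLPs.

## Data Availability Statement

No data were generated. The tabulated values follow from Eq. (13).
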